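# Exact slope of the two-dimensional enstrophy cascade with linear friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottom friction steepens the energy spectrum of the enstrophy cascade from $k^{-3}$ to $k^{-3-\xi}$. The accepted value of $\xi$ rests on treating vorticity as a passive scalar. We derive it from the nonlinear equation with a bounded random large-scale force. For every friction and forcing amplitude, the slope lies between two values fixed by Lagrangian stretching. For a class of flows that includes strong friction, these values coincide and the spectrum is bounded above and below by the same power law. At strong friction $\xi$ is proportional to $\alpha/\omega_{rms}$, with an explicit constant.

## 1. Introduction

A shallow layer of fluid loses momentum to its container, and in a two-dimensional description this loss appears as a linear drag with coefficient $\alpha$. Without drag, Kraichnan's theory gives the enstrophy cascade a $k^{-3}$ energy spectrum [2]. In an electromagnetically driven layer, Boffetta, Cenedese, Espa and Musacchio [1] measured $k^{-3-\xi}$ with $\xi$ between $0.49$ and $1.02$. They compared ratios of these exponents with the mean-field estimate $\xi=2\alpha/\lambda$, taking the Lyapunov exponent $\lambda$ proportional to $\omega_{rms}$.

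The theory of this effect [3–5] follows that of a passive scalar with finite lifetime [6,7]. With fluctuations of the stretching included, it predicts

$$L(\xi)=2\alpha,\tag{1}$$

where $L(q)$ is the growth rate of the $q$-th moment of the stretching. Recent simulations [8,9] have measured the correction accurately, and those of Ventrella *et al.* [9] support (1) against the mean-field estimate.

The analogy does not prove (1). Vorticity determines the velocity, so each injection is correlated with the stretching that follows it, and different injections may cancel at small scales. This can really happen: a flow forced in a single Fourier shell can have chaotic particle paths and no cascade.

Rigorous work on the damped equation has established the absence of anomalous enstrophy dissipation [10], the existence of stationary states [11], and their uniqueness at strong friction [12]. Batchelor's law has been proved for undamped passive scalars [13]. To our knowledge, no earlier proof identifies the exponent of the vorticity spectrum.

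In this letter we show that the cancellation cannot occur if the force is nondegenerate on the two lowest shells. At any amplitude, (1) then follows from the sole assumption that the growth rates of the stretching moments are independent of the initial state. We prove that assumption for a class of flows, and there obtain a pure power law.

## 2. Model

We work on the torus of side $2\pi$ with fields of zero mean. Viscosity is neglected, as in the theory used in [1]:

$$\partial_t\omega+u\cdot\nabla\omega=-\alpha\omega+f,\qquad u=\mathcal U\omega:=\nabla^\perp\Delta^{-1}\omega .\tag{2}$$

Let $F_1$ be the space of real fields with wavenumbers $|k|=1$, and $F_2$ the space with $|k|^2\le2$. The advection term vanishes at every $\phi\in F_1$, and its linearization there is

$$\mathcal B_\phi=\mathcal U\phi\cdot\nabla(1+\Delta^{-1}).$$

The force acts in cycles of duration $\tau$. Each cycle consists of a stirring pulse followed by a kick:

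$$f=(\partial_t+\alpha)\Phi+\epsilon\sum_{n\ge1}g_n\,\delta(t-n\tau).$$

We assume the following.

* In each cycle, $\Phi$ is a $C^1$ path in $F_1$ that vanishes at both ends. Its law has compact support containing $0$.
* The kicks have wavenumbers at most $k_f$. Their law has compact support containing a neighbourhood of $0$ in $F_2$.
* All pulses and kicks are independent. Their laws are the same in every cycle and are invariant under translations and quarter turns.

The choice $\Phi\equiv0$ gives ordinary random kicks. For $\epsilon=0$, the solution starting from rest is $\omega=\Phi$.

Forces in these supports are called admissible. A state $z$ is the vorticity just after a kick, and $\mathcal A$ is the closure in $C^0$ of the states reachable from rest. Lemma 1 below shows that $\mathcal A$ is compact. By $L^2$ stability of Lipschitz flows and interpolation, the next state and the Jacobian of the particle map depend continuously on the state and the force.

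Stationary laws on $\mathcal A$ therefore exist, and we fix any one. Its support is invariant under admissible forces. It contains $0$, because unforced flows decay, so it is all of $\mathcal A$.

We study the stationary enstrophy above wavenumber $K$,

$$Z(K)=\sum_{|k|\ge K}\mathbb E|\hat z_k|^2 .$$

If $cK^{-\xi}\le Z(K)\le CK^{-\xi}$, then the energy spectrum averaged over bands $[K,bK]$, with $b$ a large enough constant, lies between two multiples of $K^{-3-\xi}$.

## 3. Theory and results

Let $X_t$ be the particle map. Over $n$ cycles, wavevectors are multiplied by the matrix $A_n(x)=(DX_{n\tau}(x))^{-\top}$, which has the same norm as $DX_{n\tau}(x)$. For $q>0$ define

$$L_+(q)=\lim_{n\to\infty}\frac{1}{n\tau}\log\sup\mathbb E_z|A_n(x)e|^q,\qquad L_-(q)=\lim_{n\to\infty}\frac{1}{n\tau}\log\inf\mathbb E_z|A_n(x)e|^q .$$

The extrema run over initial states $z\in\mathcal A$, positions $x$ and unit vectors $e$. The limits exist by sub- and supermultiplicativity. When they agree, their value is the generalized Lyapunov exponent $L(q)$ of the nonlinear flow.

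**Theorem 1.** *For all $\alpha,\epsilon>0$ and $K\ge1$,*

$$L_+(q)<2\alpha\ \Rightarrow\ Z(K)\le CK^{-q},\qquad L_-(q)>2\alpha\ \Rightarrow\ Z(K)\ge cK^{-q}.$$

*The first condition holds for small $q$ and the second for large $q$. If $L_+=L_-$, then (1) has a unique positive root and $Z(K)=K^{-\xi+o(1)}$.*

Let $L_0$ be the generalized Lyapunov exponent of the pulses alone ($\epsilon=0$). Let $\Lambda$ be their largest long-time stretching rate, over all admissible sequences and positions.

**Theorem 2.** *The following hold for all sufficiently small $\epsilon>0$.*

*(i) If $\Lambda<2\alpha$, and in particular if $\Phi\equiv0$, then $L_+=L_-$ and*

$$cK^{-\xi}\le Z(K)\le CK^{-\xi}\quad(K\ge1),\qquad L(\xi)=2\alpha .$$

*(ii) For any $\alpha>0$, if $L_0(\xi_0)=2\alpha$, then $cK^{-\xi_+}\le Z(K)\le CK^{-\xi_-}$ with $\xi_\pm=\xi_0+O(\epsilon^{\min(1,\xi_0)})$.*

Throughout, the positive constants $c,C$ do not depend on wavenumbers, states or realizations. In estimates that display $\epsilon$, they do not depend on $\epsilon$ either. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ with the spatial average. We use standard Hölder and Sobolev estimates from [14].

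### A preliminary bound

**Lemma 1.** *For some $h\in(0,1/2]$, all admissible solutions starting from rest are bounded in $C^h$, uniformly in time.*

*Proof.* Along a particle path, $\omega$ is the integral of $f$ with weight $e^{-\alpha(t-s)}$, so it is bounded. If two particles have stayed within distance $r$ during the last time $T$, their vorticities differ by at most $C(r+e^{-\alpha T})$.

Let $m(\ell)$ be the supremum of the vorticity increments over distances at most $e^{-\ell}$. Summing the Biot–Savart law over dyadic scales shows that a separation $e^{-\ell(t)}$, with $\ell\ge1$, obeys $|\dot\ell|\le C(1+\int_0^\ell m)$. We use this three times.

First, $m$ is bounded, so passing between $\ell$ and $\sqrt\ell$ takes a time at least $c\log\ell$. Hence $m\le C\ell^{-b}$ for some $b\in(0,1)$. Next, passing between $\ell$ and $\ell/2$ takes at least $c\ell^b$, so $m\le Ce^{-c\ell^b}$. Finally, $m$ is now integrable, so the same passage takes at least $c\ell$, and $m\le Ce^{-h\ell}$. ∎

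### Transport of enstrophy in phase space

Wave packets underlie the passive theory [4,7], and phase-space weights built from stretching moments were used in [15] to prove mixing of passive scalars. For vorticity we need an error estimate that stays small however steep the spectrum is.

Take a smooth $\varphi\ge0$, supported in $1/2\le|k|\le2$, with $\sum_N\varphi(k/N)=1$ for $k\neq0$. Sums over $N$ run over powers of two, and only those above a fixed positive constant will contribute. Let $\gamma$ be a real Schwartz function with $\int\gamma^2=1$ and Fourier support in a small disc. Put $\gamma_N(x)=N^{1/2}\gamma(N^{1/2}x)$ and define

$$d\mu_z=\sum_N\varphi(k/N)\left|\int_{\mathbb R^2}\gamma_N(x'-x)z(x')e^{-ik\cdot x'}dx'\right|^2\frac{dx\,dk}{(2\pi)^4}.$$

By Parseval's identity, each mode $l$ contributes to the $k$-marginal of $\mu_z$ a mass comparable to $|\hat z_l|^2$, located in $|l|/2\le|k|\le2|l|$.

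Fix a block of $n$ cycles that takes $z\in\mathcal A$ to $z'$. For $R>0$ write

$$\rho=e^{-2\alpha n\tau},\qquad\chi(x,k)=(X_{n\tau}(x),A_n(x)k),\qquad T_N(z)=N^{-R}+\sum_k\min(1,|k|/N)^R|\hat z_k|^2 .$$

**Lemma 2.** *Let $a(x,k)=b(x,k/N)$, where $b(x,\zeta)\in C^\sigma$, $0<\sigma<1$, is supported in $1/2\le|\zeta|\le2$. Put $\beta=\sigma h/40$. For every $R$ and every admissible force,*

$$\left|\int a\,d\mu_{z'}-\rho\int a\circ\chi\,d\mu_z\right|\le C_R\|b\|_{C^\sigma}N^{-\beta}\,T_N(z).$$

*Proof.* We may assume that $N$ is large, that $\|b\|_{C^\sigma}=1$ and, by approximation, that the solution is smooth.

*Step 1: tails.* Let $\Pi_N$ be a smooth Fourier cutoff, equal to $1$ for $|k|\le N$ and to $0$ for $|k|\ge2N$. For $N\ge4k_f$, the field $\theta_N=(1-\Pi_N)\omega$ is unforced:

$$(\partial_t+u\cdot\nabla+\alpha)\theta_N=[\Pi_N,u\cdot\nabla]\,\omega .\tag{3}$$

Split $\omega=\theta_{N/4}+\Pi_{N/4}\omega$. By Friedrichs' commutator lemma, the first part contributes at most $C\|\nabla u\|_\infty\|\theta_{N/4}\|$. The second contributes $-(1-\Pi_N)(\mathcal U\theta_{N/4}\cdot\nabla\Pi_{N/4}\omega)$. Thus $\frac{d}{dt}\|\theta_N\|\le C\|\theta_{N/4}\|$.

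Apply Gronwall's lemma to $N^{-R}+\sum_j4^{-jR}\|\theta_{N/4^j}\|^2$, summed over $j\ge0$ with $N/4^j\ge4k_f$. This gives

$$\|\theta_N(t)\|^2\le C_RT_N(z),\qquad0\le t\le n\tau.\tag{4}$$

*Step 2: smoothing.* Mollify $u$ with an even kernel at scale $\delta=N^{-1/4}$. The result $\tilde u$ satisfies

$$|u-\tilde u|\le C\delta^{1+h},\qquad|\nabla(u-\tilde u)|\le C\delta^h,\qquad|\nabla^{j+1}\tilde u|\le C_j\delta^{h-j}\quad(j\ge1).$$

Mollify $b$ at scale $\delta_1=N^{-h/40}$, and carry it backward from time $n\tau$ by the phase-space flow of $\tilde u$. Call the result $b_t$. Then $b_{n\tau}-b$ and $b_0-b\circ\chi$ are uniformly $O(N^{-\beta})$. All these functions are supported in a fixed annulus $1/C_0\le|\zeta|\le C_0$.

Since $\delta_1\ge\delta^h$, the chain rule gives

$$|\partial_x^i\partial_\zeta^jb_t|\le C_{ij}\,\delta^{-|i|}\delta_1^{-|j|}.\tag{5}$$

Hence $\check b_t(x,y)=(2\pi)^{-2}\int b_te^{-i\zeta\cdot y}d\zeta$ obeys

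$$|\check b_t|+|\nabla_y\check b_t|+\delta|\nabla_x\check b_t|\le CN^{h/8}(1+|y|)^{-5}.\tag{6}$$

*Step 3: a two-point correlation.* Put $N_1=N/(8C_0)$ and $\theta=\theta_{N_1}$. On $|k|\ge N/C_0$ we have $\mu_\omega=\mu_\theta$, with mass at most $C\|\theta\|^2$. Define

$$B_t\theta(x)=\int\check b_t(x,y)\,\theta(x+y/N)\,dy,\qquad\text{so that}\quad B_te^{il\cdot x}=b_t(x,l/N)e^{il\cdot x}.$$

Expand the square in the definition of $\mu_\theta$. Only boundedly many windows $\gamma_{N'}$ contribute, all with $N'$ comparable to $N$. Each gives a quadratic form of the type $\langle B\theta,\theta\rangle$, in which the kernel $\check b$ of the corresponding dyadic piece is replaced by

$$\int\gamma_{N'}(x-x')\,\gamma_{N'}(x+y/N-x')\,\check b(x',y)\,dx'.$$

This replacement changes the kernel by at most $CN^{-1/2}\sup_x(|\nabla_x\check b|+|y||\check b|)$. By (6) and Minkowski's inequality,

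$$\int b_t(x,k/N)\,d\mu_{\omega(t)}=\langle B_t\theta,\theta\rangle+O(N^{-\beta})\|\theta\|^2 .\tag{7}$$

*Step 4: evolution.* By construction, $\partial_t\check b_t+\tilde u\cdot\nabla_x\check b_t+(y\cdot\nabla\tilde u)\cdot\nabla_y\check b_t=0$. Integrating by parts in $y$, we find that $[\partial_t+u\cdot\nabla,B_t]$ has kernel

$$(u-\tilde u)\cdot\nabla_x\check b_t+\big(N[u(x+y/N)-u(x)]-y\cdot\nabla\tilde u\big)\cdot\nabla_y\check b_t .$$

This is $O(N^{-h/8}(1+|y|)^{-3})$, so the commutator has norm $O(N^{-h/8})$.

The right side of (3), with $N_1$ in place of $N$, equals $r-\mathcal U\theta\cdot\nabla\Pi_{N_1}\omega$. Here $r$ has wavenumbers at most $N/(2C_0)$ and $\|r\|\le CN$. The second term has norm at most $CN^{-h}\|\theta\|$.

We have $B_tr=0$. Also, $\langle B_t\theta,r\rangle$ involves only Fourier coefficients of $b_t$ in $x$ of order at least $N/(2C_0)$, so by (5) it is smaller than any power of $N$. Therefore

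$$\left|\Big(\frac{d}{dt}+2\alpha\Big)\langle B_t\theta,\theta\rangle\right|\le C_RN^{-\beta}\big(\|\theta\|^2+N^{-R}\big).$$

Integrating in time and using (4), (7) and Step 2 proves the lemma. ∎

### Exclusion of the cancellation

The next argument ends with the generation of modes by triads, as in the control and ergodic theory of fluids [16,17].

**Lemma 3.** *For $\epsilon>0$, the set $\mathcal A$ is not bounded in every $H^s$.*

*Proof.* Let $\phi_*=\cos x_2-\cos x_1$, whose velocity is $U_*=-(\sin x_2,\sin x_1)$. This flow has a saddle at the origin, and $|\nabla U_*|\le1$. For $w(t)=e^{-t\mathcal B_{\phi_*}}w(0)$, energy estimates give

$$\tfrac{d}{dt}\|w\|\le\sqrt2\,\|w\|,\qquad\tfrac{d}{dt}\|\nabla^jw\|\le j\|\nabla^jw\|+C_j\|w\|_{H^{j-1}} .$$

The propagator is thus $O(e^{jt})$ on $H^j$ for $j\ge2$. By interpolation it is $O(e^{7t/2})$ on $H^{7/2}$.

On the separatrix $x=(s,s)$ we have $\partial_tw=\sin s\,\partial_s(w+\Delta^{-1}w)$. Hence $J=\partial_s^4w|_{s=0}$ obeys $\dot J=4J+O(\|w\|_{H^{7/2}})$, and

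$$\mathcal J(w(0)):=\lim_{t\to\infty}e^{-4t}J(t)=J(0)+O(\|w(0)\|_{H^{7/2}})$$

is a continuous linear functional on $H^6$. It is nonzero, as one sees from $w(0)=\cos mx_1$ with $m$ large.

Suppose that $\mathcal A$ is bounded in every $H^s$. With $\Phi=0$, admissible kicks produce any sequence of sufficiently small states $\phi_n\in F_1$. Choose $\phi_1,\dots,\phi_j$ freely, and let all later states equal a fixed small positive multiple of $\phi_*$. Add $\eta g$ to the first state, with $g\in F_2$ and $\eta$ small, and call the resulting states $z_n(\eta)$. The linear response is

$$w_1=g,\qquad w_{n+1}=e^{-\alpha\tau}e^{-\tau'\mathcal B_{\phi_n}}w_n,\qquad\tau'=(1-e^{-\alpha\tau})/\alpha .$$

Energy estimates give $\|z_n-\phi_n\|_{H^7}\le C^n\eta$, and then $\|z_n-\phi_n-\eta w_n\|_{H^6}\le C^n\eta^2$. Since $z_n\in\mathcal A$, for every $R$ and $N\ge1$,

$$\|(1-\Pi_N)w_n\|_{H^6}\le C_R\,\eta^{-1}N^{-R}+C^n\eta .$$

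Take $N=e^{\delta n}$ and $\eta=e^{-Mn}$, with $\delta$ small, $M$ large, and then $R$ large. The right side decays at any prescribed exponential rate, while $\|\Pi_Nw_n\|_{H^6}\le Ce^{6\delta n}\|w_n\|$. So $e^{-t\mathcal B_{\phi_*}}w_{j+1}$ is $O(e^{2t})$ in $H^6$ along a sequence of times tending to infinity. Hence $\mathcal J(w_{j+1})=0$.

Differentiating in the amplitudes of $\phi_1,\dots,\phi_j$ at zero gives $\mathcal J(\mathcal B_{\phi_j}\cdots\mathcal B_{\phi_1}g)=0$. By multilinearity this also holds for complex fields. For $e_k=e^{ik\cdot x}$ and $|p|=1$,

$$\mathcal B_{e_p}e_k=(p\times k)(1-|k|^{-2})\,e_{k+p}.$$

The coefficient is nonzero whenever $k$ lies off the axes. Starting from $(\pm1,\pm1)$, these steps reach every $k\ne0$. Thus $\mathcal J=0$, a contradiction. ∎

### From stretching to the spectrum

A *weight of degree $q$* is a continuous function $Y(z,x,k)$, homogeneous of degree $q$ in $k$. On $|k|=1$ we require it to be positive, and Hölder in $(x,k)$ uniformly in $z\in\mathcal A$. For a fixed block of cycles, put $Pa(z,x,k)=\mathbb E_z\,a(z',\chi(x,k))$.

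**Proposition.** *Let $Y$ be a weight of degree $q>0$. If $\rho PY\le Y$, then $Z(K)\le CK^{-q}$. If $\rho PY\ge Y$, then $Z(K)\ge cK^{-q}$.*

*Proof.* For bounded $a(z,x,k)$, let $[a]_N$ be the supremum over $z$ of the $C^\sigma$ norm of $\varphi(\zeta)a(z,x,N\zeta)$. Lemma 2 holds for each realization, so its test function may depend on $z'$. Summing over $N$ and using stationarity gives

$$\left|\mathbb E\int(a-\rho Pa)\,d\mu_z\right|\le C_R\sum_N[a]_N\,N^{-\beta}\,\mathbb ET_N .\tag{8}$$

Set $a_K=\min(Y,K^q)$ and $m_K=1+\sup_{1\le M\le K}M^qZ(M)$. Since $Z$ is nonincreasing, for $R>q$ we have

$$[a_K]_N\le C\min(N,K)^q,\qquad\min(N,K)^q\,\mathbb ET_N\le Cm_K .\tag{9}$$

*Upper bound.* Here $\rho Pa_K\le\min(Y,\rho K^q)$, so

$$a_K-\rho Pa_K\ge(1-\rho)K^q\,\mathbf 1_{Y\ge K^q}.$$

Insert this in (8), rescale $K$ by a constant, and split the sum at $N=M$. By (9), $K^qZ(K)\le C_M+CM^{-\beta}m_K$. For a large fixed $M$ this bounds $m_K$ uniformly in $K$.

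*Lower bound.* Take $a=a_K-a_M$ with $M\le K$. For $|k|<K/C$ the cutoff at $K^q$ is inactive before and after the block, and Jensen's inequality gives $\rho Pa\ge(Y-\rho M^q)_+$. Everywhere, $0\le a\le K^q-M^q$. Hence

$$\rho Pa-a\ge(1-\rho)M^q\,\mathbf 1_{Y\ge M^q}-K^q\,\mathbf 1_{|k|\ge K/C}.$$

Also $[a]_N=0$ for $N<M/C$. After rescaling $M$ and $K$ by constants, (8) yields

$$M^qZ(M)\le CK^qZ(K)+C_R\sum_{N\ge M/C}N^{-\beta}\min(N,K)^q\,\mathbb ET_N .\tag{10}$$

By (9) the sum is at most $CM^{-\beta}m_K$. It follows that $m_K\le C(1+K^qZ(K))$.

Suppose that $K^qZ(K)\to0$ along a sequence $K\to\infty$. Then $Z(M)=O(M^{-q})$, and (10) becomes

$$M^qZ(M)\le C_R\sum_{N\ge M/C}N^{q-\beta}\,\mathbb ET_N .$$

Taking $R>s$, this improves any bound $Z(M)=O(M^{-s})$ with $s\ge q$ to $O(M^{-s-\beta})$. Since $\beta$ does not depend on $R$, all Sobolev norms have finite mean square.

Now fix any $p>1$. The quantity $V(z)=\int Y^pd\mu_z$ is comparable to $\|z\|_{H^{pq/2}}^2$, and Jensen's inequality gives $\rho PY^p\ge\rho^{1-p}Y^p$. By Lemma 2 and interpolation with the bounded $L^2$ norm,

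$$\mathbb E_zV(z')\ge\rho^{1-p}V(z)-C\big(1+\|z\|^2_{H^{(pq-\beta)/2}}\big)\ge bV(z)-C'$$

for some $b>1$. With $V_*=C'/(b-1)$, this implies

$$\mathbb E\,(V(z')-V_*)_+\ge b\,\mathbb E\,(V(z)-V_*)_+ .$$

The two expectations are finite, and they are equal by stationarity. So $V\le V_*$ almost surely. The support $\mathcal A$ is then bounded in every $H^s$, contradicting Lemma 3. ∎

*Proof of Theorem 1.* The two implications follow from the Proposition with $Y=|k|^q$ and a sufficiently long block. Lemma 1 bounds $\nabla u$, so $L_+(q)\le Cq$.

To show that $L_-(q)\to\infty$, start from any $(z,x,e)$ and switch off the force. By interpolation $\|\nabla u\|_\infty$ decays exponentially, so the flow approaches rest while the wavevector changes length by a bounded factor. Then use kicks to maintain a small multiple of $\pm\phi_*$, translated so that its saddle lies at the particle. Choose the sign so that the wavevector is within $45^\circ$ of the growing axis.

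For suitable fixed durations of the two stages, this gives $|A_ne|\ge3$. By continuity and compactness, the probability of $|A_ne|\ge2$ is bounded below uniformly in $(z,x,e)$. Hence $L_-(q)\to\infty$.

Finally, $L_+$ is convex and tends to $0$ as $q\to0$. So if $L_+=L_-$, it crosses $2\alpha$ exactly once. ∎

### Loss of memory

To compare different initial states, we move the origin to a chosen particle at the end of each cycle. By translation invariance, the recentred states form a Markov chain on $\mathcal A$, driven by independent forces with the original law. Write $C^{-s}$ for the Besov space $B^{-s}_{\infty,\infty}$, and $d$ for the distance in $C^{-1/2}$.

**Lemma 4.** *Let $0<s\le1/2$ and $s\Lambda<\alpha$. For small $\epsilon$, solutions starting in $\mathcal A$ satisfy $\|\omega-\Phi\|_{C^s}\le C\epsilon$. If $\Lambda<2\alpha$, two recentred chains driven by the same forces satisfy $d(z_n,\bar z_n)\le Ce^{-cn}d(z_0,\bar z_0)$.*

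*Proof.* Put $U=\mathcal U\Phi$. For a divergence-free $v$ that is small in $C^1$, consider

$$\partial_t\theta+(U+v)\cdot\nabla\theta+\alpha\theta=-U\cdot\nabla\Delta^{-1}\theta .\tag{11}$$

We claim that its propagator decays exponentially in $C^s$ and in $C^{-s}$.

We begin in $L^2$, using the difference of enstrophy and energy as in Marchioro's theorem [18]. The form $I=\langle\theta,(1+\Delta^{-1})\theta\rangle$ controls the part of $\theta$ outside $F_1$. It obeys

$$\dot I+2\alpha I\le C\|v\|_\infty\|\theta\|^2 .$$

The form $\langle\theta,U\cdot\nabla\Delta^{-1}\theta\rangle$ vanishes on $F_1$, so

$$\big(\tfrac{d}{dt}+2\alpha\big)\|\theta\|^2\le C\|\theta\|\,I^{1/2}.$$

Thus $\|\theta\|^2+MI$ decays exponentially if $M$ is large and $v$ is small.

Next, composition with an area-preserving planar diffeomorphism $X$ has norm at most $C\|DX\|_\infty^s$ on $C^s$ and on $B^s_{1,1}$. By duality the same holds on $C^{-s}$. By continuity over a long fixed interval, the maximal stretching rate of $U+v$ is below $\alpha/s$ when $v$ is small. So the damped transport on the left of (11) decays in $C^{\pm s}$, as it does in every $L^p$.

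The right side of (11) maps $L^2$ to $L^4$, and $L^4$ to $C^{1/2}$. Two applications of Duhamel's formula give decay in $C^s$. For data in $C^{-s}$, subtract the solution of the damped transport equation. The remainder solves (11) with a decaying source in $C^{1-s}\subset C^s$. This proves the claim.

The field $w=\omega-\Phi$ solves (11) with $v=\mathcal Uw$ and kicks of size $O(\epsilon)$. Since $\|v\|_{C^1}\le C\|w\|_{C^s}$, a continuity argument starting from rest gives $\|w\|_{C^s}\le C\epsilon$. The bound passes to $\mathcal A$.

Now take $s=1/2$. Within a cycle, $\theta=w-\bar w$ solves (11) with the extra source $-\nabla\cdot(\bar w\,\mathcal U\theta)$, whose $C^{-1/2}$ norm is at most $C\epsilon\|\theta\|_{C^{-1/2}}$. The kicks cancel.

At the end of a cycle the two particles are at most $C\sup\|\theta\|_{C^{-1/2}}$ apart, where the supremum is over that cycle. As $\|\nabla\bar w\|_{C^{-1/2}}\le C\epsilon$, recentring translates $\theta$ and adds an error of at most $C\epsilon\sup\|\theta\|_{C^{-1/2}}$. The translation can be absorbed into the later pulses, which remain admissible. Duhamel's formula now gives exponential decay for small $\epsilon$. ∎

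We next construct a positive eigenfunction, of the kind used for products of random matrices [19] and for passive mixing [20].

**Lemma 5.** *Suppose that $\epsilon=0$, or that $\Lambda<2\alpha$ and $\epsilon$ is small. Then $L_+=L_-=L$. For every $q>0$ there is a weight $Y$ of degree $q$ with $PY=e^{\tau L(q)}Y$ over one cycle.*

*Proof.* We work with the recentred chain. Let $G_j$ be the wavevector matrix of cycle $j$. Lemma 4 and interpolation between $C^{-1/2}$ and $C^{1/2}$ give

$$|G_j-\bar G_j|\le Ce^{-cj}d(z_0,\bar z_0)^{1/4}.\tag{12}$$

For $\epsilon=0$ this is trivial, since $\mathcal A=\{0\}$.

Let $m_n=\sup_{z,e}\mathbb E_z|A_ne|^q$ and $r=\lim m_n^{1/n}$. For $b>r$ define

$$\Psi_b(z,k)=\sum_{n\ge0}b^{-n}\,\mathbb E_z|A_nk|^q,\qquad M_b=\sup_{z,\,|k|=1}\Psi_b .$$

Then $P\Psi_b=b(\Psi_b-|k|^q)\le b(1-1/M_b)\Psi_b$. Hence $r\le b(1-1/M_b)$, and $M_b\to\infty$ as $b\downarrow r$.

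For every matrix $A$ and unit vector $e$,

$$|A|^q\le C\big(|Ae|^q+|Ae^\perp|^q\big).\tag{13}$$

It follows that $\Psi_b/M_b$ is Hölder in $k$ on bounded sets, uniformly in $b$, with exponent $q_1=\min(1,q)$.

For the dependence on $z$, let $k_j=A_jk$ along the first chain, with $|k|=1$, and put

$$D_j=b^{-j}\,\mathbb E\big[\Psi_b(z_j,k_j)-\Psi_b(\bar z_j,k_j)\big].$$

Then $D_j\to0$, and the equation for $\Psi_b$ gives

$$D_j-D_{j+1}=b^{-j-1}\,\mathbb E\big[\Psi_b(\bar z_{j+1},G_{j+1}k_j)-\Psi_b(\bar z_{j+1},\bar G_{j+1}k_j)\big].$$

By (12), this is bounded in modulus by $CM_b\,r^{-j}m_j\,e^{-cj}d(z_0,\bar z_0)^{q_1/4}$. The sequence $r^{-j}m_j$ grows subexponentially, so $|D_0|\le CM_b\,d(z_0,\bar z_0)^{q_1/4}$.

By the Arzelà–Ascoli theorem, a subsequence of $\Psi_b/M_b$ converges to a nonzero Hölder function $\psi\ge0$ with $P\psi=r\psi$.

It remains to prove positivity. Symmetry under quarter turns gives $\psi(0,e)=\psi(0,e^\perp)$. By (13), $\psi(0,\cdot)$ is therefore either positive on the unit circle or identically zero. In the second case, $\psi$ would vanish at every state that the recentred chain reaches from rest. These states are dense in $\mathcal A$: follow the particle that ends at the origin, and translate the force accordingly. This is impossible, so $\psi(0,\cdot)>0$. Every neighbourhood of rest is reached from every state with positive probability, so $\psi>0$ everywhere on $|k|=1$.

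Thus $\mathbb E_z|A_ne|^q$ is comparable to $r^n$, uniformly in $z$ and $e$, and $L_+=L_-$. The required weight is $Y(z,x,k)=\psi(z(\cdot+x),k)$. ∎

*Proof of Theorem 2.* For (i), Theorem 1 provides the root $\xi$. Lemma 5 gives a weight of degree $\xi$ with $\rho PY=Y$, so both halves of the Proposition apply.

For (ii), let $Y(k)$ be the weight of degree $\xi_0$ for $\epsilon=0$. By Lemma 4, the true one-cycle matrix differs from that of the pulse by $O(\epsilon)$. Hence

$$e^{-\delta}Y\le\rho PY\le e^{\delta}Y,\qquad\delta=C\epsilon^{\min(1,\xi_0)} .$$

Set $p_\pm=2\alpha\tau/(2\alpha\tau\mp\delta)$. Jensen's inequality gives $\rho PY^{p_-}\le Y^{p_-}$ and $\rho PY^{p_+}\ge Y^{p_+}$. The Proposition yields (ii) with $\xi_\pm=p_\pm\xi_0$. ∎

### Values of the exponent

Small $\epsilon$ does not require weak stirring. Let each pulse consist of two perpendicular sinusoidal shears in succession, as in [21]. Take independent uniform phases, independent displacement amplitudes uniform in $[0,\Gamma]$, and a random quarter turn.

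The one-cycle matrix has norm at most $(1+\Gamma)^2$. For large $\Gamma$, its norm is at least $c\Gamma^2$ with probability bounded below. By (13) and symmetry,

$$\tau\Lambda\le2\log(1+\Gamma),\qquad\tau L_0(q)=2q\log\Gamma+O_q(1).$$

With $\alpha\tau=p\log\Gamma$, we get $\xi_0\to p$ as $\Gamma\to\infty$. If $p>1$, then $\Lambda<2\alpha$ for large $\Gamma$. So Theorem 2(i) covers exponents arbitrarily close to any value above $1$, and Theorem 2(ii) covers all positive values.

We finally take $\Phi\equiv0$ and $\epsilon\to0$, which is the strong-friction limit $\omega_{rms}\ll\alpha$. Let $\Sigma_e(g)=-e\cdot(e\cdot\nabla)\,\mathcal Ug(0)$ be the compression rate of a kick along $e$.

**Corollary.** *Suppose that the law of $\Sigma=\Sigma_e$ does not depend on $e$, and let $s_*>0$ solve $\mathbb Ee^{s_*\Sigma}=e^{2\alpha\tau}$. Then*

$$\lim_{\epsilon\to0}\frac{\xi\,\omega_{rms}}{\alpha}=2s_*\left(\frac{\mathbb E\Sigma^2}{\alpha\tau}\right)^{1/2},\tag{14}$$

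*and the right side is $4+O(\alpha\tau)$ as $\alpha\tau\to0$. Moreover, the ratio of $\xi$ to $2\alpha/\lambda$ tends to zero with $\epsilon$.*

The hypothesis holds, for instance, for kicks uniform in the unit $L^2$ ball of $F_2$, because the linear functional $\Sigma_e$ has norm $1$ on $F_2$ for every $e$.

*Proof.* Fix $n$. Over $n$ cycles, positions and directions change by $O(\epsilon)$. By Lemma 4 and interpolation, advection changes $\omega$ by $o(\epsilon)$ in $C^{1/4}$, and hence changes $\nabla u$ by $o(\epsilon)$ uniformly. Integrating the compression rate of the decaying kicks gives

$$\log|A_n(0)e|=\frac{\epsilon}{\alpha}\sum_{j=1}^n\Sigma_e(g_j)+\varrho,\qquad|\varrho|\le C\epsilon+o(\epsilon),$$

where $C$ does not depend on $n$ or on the initial state.

The number $e^{n\tau L(q)}$ lies between the infimum and the supremum of $\mathbb E_z|A_ne|^q$. Put $q=\alpha s/\epsilon$, let $\epsilon\to0$, and then let $n\to\infty$. We obtain

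$$\tau L(\alpha s/\epsilon)\to\log\mathbb Ee^{s\Sigma},\tag{15}$$

so $\epsilon\xi/\alpha\to s_*$.

The enstrophy balance over a cycle is $2\alpha\tau\,\omega_{rms}^2=\epsilon^2\,\mathbb E\|g\|^2$. Averaging the squared Fourier multiplier of $\Sigma_e$ over $e$ gives $\mathbb E\|g\|^2=8\,\mathbb E\Sigma^2$. Together these prove (14).

Since $\Sigma_{e^\perp}=-\Sigma_e$, the law of $\Sigma$ is symmetric. Thus $\log\mathbb Ee^{s\Sigma}=\tfrac12s^2\,\mathbb E\Sigma^2+O(s^4)$, which gives $4+O(\alpha\tau)$.

Finally, $\lambda\le L(q)/q$ by Jensen's inequality. Using (15) and then letting $s\to0$ gives $\lambda=o(\epsilon)$, so $\xi\lambda/\alpha\to0$. ∎

The value $4$ also follows from the Gaussian passive-scalar approximation of [9]. Equation (14) derives it from the nonlinear equation and gives its dependence on the law of the force at finite $\alpha\tau$.

## 4. Conclusion

We have derived the slope of the frictional enstrophy cascade without assuming that vorticity is passive. At every forcing amplitude it is confined by the upper and lower growth rates of the stretching moments. When $\Lambda<2\alpha$ and the kicks are weak, the band-averaged spectrum follows $k^{-3-\xi}$ with $L(\xi)=2\alpha$, with no logarithmic correction. At strong friction, the proportionality $\xi\propto\alpha/\omega_{rms}$ tested in [1] is asymptotically exact, although both $\xi=2\alpha/\lambda$ and $\lambda\propto\omega_{rms}$ fail there.

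These results concern the inviscid equation with a bounded force that is renewed each cycle. The unconditional exact law covers $\xi>1$. Below that value we obtain it only up to the error in Theorem 2(ii). For general flows with weak friction, the remaining open step is the equality $L_+=L_-$.
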